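\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the singular limit theorem\\
for semilinear stochastic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hairer showed that a formally vanishing fourth-order perturbation of a
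semilinear stochastic heat equation can leave an additional reaction term in
the limit. We give a short proof of his theorem, with the same assumptions and
the same rate $\eps^{1/2-\kappa}$ in the supremum norm.

The perturbed equation turns out to be stable, uniformly in $\eps$, for the
norm $\|w\|_{L^\infty}+\sqrt\eps\,\|\dx w\|_{L^2}$. This reduces the theorem to
Gaussian covariance computations and one application of Gronwall's inequality.
\end{abstract}

\section{Introduction}

The usual way to show that an approximation converges is to check that it is
stable, and that the expected limit nearly solves it. For a singular
perturbation, the first task is to find a norm in which stability is not lost
as the small parameter vanishes. This note does so for the equations
\begin{equation}\label{e:model}\tag{$\Phi_\eps$}
\partial_t u_\eps=\nu\dx^2u_\eps-\eps^2\dx^4u_\eps+f(u_\eps)
+\eps g(u_\eps)\dx^2u_\eps
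+\eps h(u_\eps)(\dx u_\eps\otimes\dx u_\eps)+\sqrt2\,\xi
\end{equation}
studied in \cite{Hai12}. The unknown is an $\R^n$-valued function on
$\T=\R/2\pi\Z$, the constant $\nu$ is positive, and $\xi$ is space-time white
noise. The coefficients satisfy
\[
f\in\CC^1(\R^n,\R^n),\qquad g\in\CC^2\bigl(\R^n,L(\R^n,\R^n)\bigr),\qquad
h\in\CC^1\bigl(\R^n,L(\R^n\otimes\R^n,\R^n)\bigr),
\]
and may grow arbitrarily fast. Define
\[
\bar h_{ijk}=h_{ijk}-\tfrac12(\partial_kg_{ij}+\partial_jg_{ik}),\qquad
(\Tr\bar h)_i=\sum_j\bar h_{ijj},\qquad
\bar f=f+\frac{1}{2\sqrt\nu}\Tr\bar h .
\]
In informal terms, the main result of \cite{Hai12} is the following. Its
precise form is Theorem~\ref{t:precise} below.

\begin{theorem}[Hairer]\label{t:main}
Let $u$ solve
\begin{equation}\label{e:limit}\tag{$\Phi$}
\partial_tu=\nu\dx^2u+\bar f(u)+\sqrt2\,\xi .
\end{equation}
Up to the explosion time of $u$, one has $u_\eps\to u$ in probability as
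$\eps\to0$, with an error in $L^\infty$ of order $\eps^{1/2-\kappa}$ for every
$\kappa>0$.
\end{theorem}

The idea of our proof is to regard $p=\sqrt\eps\,\dx u_\eps$ as a second
unknown of order one. After an integration by parts, the nonlinearity of
\eqref{e:model} is a locally Lipschitz function of
$(u_\eps,p)\in L^\infty\times L^2$ with values in $H^{-1}$, uniformly in
$\eps$. We therefore measure errors in the norm
\begin{equation}\label{e:norm}
\tn{w}=\|w\|_{L^\infty}+\sqrt\eps\,\|\dx w\|_{L^2}.
\end{equation}
Because of the fourth-order term, the linear semigroup maps $H^{-\gamma}$ into
this norm with a singularity $t^{-1/4-\gamma/2}$, again uniformly in $\eps$.
For $\gamma=1$ the singularity is integrable, and this gives stability.

We expect $(u_\eps,p)$ to be close to $(u,\eta)$, where $\eta$ is the rescaled
gradient of the solution to the linear equation. The main error made by this
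ansatz is $\bar h(u)Z$, with $Z=\eta\otimes\eta-\frac1{2\sqrt\nu}\mathrm{Id}$.
We measure it in $H^{-\beta}$ with $\beta$ just \emph{below} $\frac12$, which
has three consequences. The variance of $Z$ in this space is
$O(\eps^{2\beta})$. The coefficient $\bar h(u)$, which does not depend on
$\eps$, is regular enough to act on this space by multiplication. Finally,
$t^{-1/4-\beta/2}$ is square integrable, so that the variance is the only
smallness estimate on $Z$ that we need.

\subsection{Related work}

The proof in \cite{Hai12} passes from $u$ to $u_\eps$ through two auxiliary
nonlinear equations. It makes three comparisons, in three different norms and
up to nested stopping times. Its central estimate
\cite[Proposition~4.1]{Hai12} is a tail bound obtained by applying Gaussian
concentration to a specially constructed functional, and the resulting high
moments are fed into the factorisation method. None of these steps is needed
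here. We do take from \cite{Hai12} the formulation of the problem, the
integration by parts in the term containing $g$, the Riemann sum that produces
$1/(2\sqrt\nu)$, and the use of Kolmogorov's criterion for the linear equation.
Subtracting the stationary linear solution is a device familiar from
\cite{DPD03}.

For approximations of Burgers-type equations, Hairer and Maas \cite{HM12}
separated probability from analysis by bounding the analogue of $Z$ on its own,
in a Sobolev space of index below $-\frac12$. We follow them in making this
separation. Their convergence proof uses four intermediate processes and gives
the rate $\eps^{1/8-\kappa}$ for their problem. Second chaos bounds in
$H^{-\beta}$ with $\beta<\frac12$ appear in the rough path analysis of Hairer,
Maas and Weber \cite[Section~4]{HMW14}. Bl\"omker and T\"olle \cite{BT23} treat
singular limits with vanishing noise by combining a residual bound with a
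stability estimate in $\eps$-dependent spaces, and our argument has this
overall shape. Their energy method assumes a one-sided Lipschitz condition and
controls the error in $L^2$. What the present note adds is the norm
\eqref{e:norm} and the observation that it allows a direct comparison of
$u_\eps$ with $u$ at the full rate.

We are concerned only with the main theorem of \cite{Hai12}, and do not discuss
the small-noise variant that is also proved there.

\subsection{Structure of the article}

Section~\ref{s:prelim} sets up the equations and collects the linear estimates.
Section~\ref{s:avg} contains the variance bound on $Z$. The theorem is stated
precisely and proved in Section~\ref{s:main}. No result of the papers just
mentioned is used.

\section{Preliminary calculations}\label{s:prelim}

Let $w_k$ denote the coefficients of $w$ in the basis $e^{ikx}/\sqrt{2\pi}$,
and let $\jk^2=1+k^2$. The norm of $H^s$ is
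$\|w\|_s^2=\sum_k\jk^{2s}|w_k|^2$, and $\|\cdot\|$ is the norm of $L^2$. We use
the embeddings $H^1\subset\CC^{1/2}$ and $L^1\subset H^{-1}$. Throughout,
$\eps\in(0,1]$, and we fix
\[
T>0,\qquad 0<\beta<\alpha<\tfrac12 .
\]
Constants denoted by $C$ are deterministic and independent of $\eps$.

The operator $\Lambda_\eps=1-\nu\dx^2+\eps^2\dx^4$ has eigenvalues
$\lambda_k^\eps=1+\nu k^2+\eps^2k^4$. Let $W$ be the two-sided cylindrical
Wiener process on $L^2(\T,\R^n)$ with $\partial_tW=\xi$, and set
\[
S_\eps(t)=e^{-t\Lambda_\eps},\qquad
\psi^\eps(t)=\sqrt2\int_{-\infty}^tS_\eps(t-s)\,dW(s).
\]
We use this notation for $\eps=0$ too. As in \cite{Hai12}, the solutions of
\eqref{e:limit} and \eqref{e:model} with datum $u_0$ are $u=v+\psi^0$ and
$u_\eps=v_\eps+\psi^\eps$, where
\begin{align}
v(t)&=S_0(t)u_0+\int_0^tS_0(t-s)F(u(s))\,ds,\label{e:v}\\
v_\eps(t)&=S_\eps(t)u_0+\int_0^tS_\eps(t-s)F_\eps(u_\eps(s))\,ds.\label{e:veps}
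\end{align}
Here $F(w)=w+\bar f(w)$ and
$F_\eps(w)=w+f(w)+\eps g(w)\dx^2w+\eps h(w)(\dx w\otimes\dx w)$; the summand $w$
compensates for the $1$ in $\Lambda_\eps$. Since
$g_{ij}(w)\dx^2w_j=\dx(g_{ij}(w)\dx w_j)-\sum_k\partial_kg_{ij}(w)\,\dx w_k\,\dx w_j$
in components, we can write
\begin{equation}\label{e:Feps}
F_\eps(w)=F(w)+\bar h(w)(p\otimes p-A)+\sqrt\eps\,\dx\bigl(g(w)p\bigr),
\qquad p=\sqrt\eps\,\dx w,\quad A=\frac{\mathrm{Id}}{2\sqrt\nu}.
\end{equation}
This is the meaning of $F_\eps(w)$ for $w\in H^1$.

\begin{lemma}\label{l:wp}
Let $u_0\in H^{3/2}$. Almost surely, \eqref{e:v} and \eqref{e:veps} have unique
maximal solutions $v\in\CC([0,\tau^*),L^\infty)$ and
$v_\eps\in\CC([0,\tau_\eps^*),H^1)$. If $\tau^*<\infty$ then
$\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow\tau^*$, and if
$\tau^*_\eps<\infty$ then $\|v_\eps(t)\|_1\to\infty$ as $t\uparrow\tau^*_\eps$.
Moreover, $v\in\CC([0,\tau^*),H^{3/2})$.
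\end{lemma}

\begin{proof}
By Lemma~\ref{l:psi} below, $\psi^0$ is continuous in $L^\infty$ and
$\psi^\eps$ is continuous in $H^1$. The maps $F\colon L^\infty\to L^\infty$ and
$F_\eps\colon H^1\to H^{-1}$ are Lipschitz on bounded sets, $S_0(t)$ is a
contraction on $L^\infty$, and $\|S_\eps(t)w\|_1\le C_\eps t^{-1/2}\|w\|_{-1}$.
Picard iteration gives the solutions and the explosion criteria. The last claim
follows from \eqref{e:v} and $\|S_0(t)w\|_{3/2}\le Ct^{-3/4}\|w\|$.
\end{proof}

\subsection{Semigroup}

The following lemma is the reason for choosing the norm \eqref{e:norm}.

\begin{lemma}\label{l:sg}
For $t>0$ and $\gamma\in[0,1]$,
\begin{align}
\tn{S_\eps(t)w}&\le C\,t^{-1/4-\gamma/2}\,\|w\|_{-\gamma},\label{e:sg1}\\
\tn{S_\eps(t)\,\eps^2\dx^4w}&\le C\,\eps^{3/4}\,t^{-7/8}\,\|w\|_{3/2}.\label{e:sg2}
\end{align}
\end{lemma}

\begin{proof}
For smooth $w$ we have
$\|w\|_{L^\infty}^2\le\frac1{2\pi}\|w\|^2+2\|w\|\,\|\dx w\|$ and
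$\eps\|\dx w\|^2\le\|w\|\,\|\eps\dx^2w\|$. Hence
\[
\tn{w}^2\le C\,\|w\|\,\|\Lambda_\eps^{1/2}w\| .
\]
Apply this to $S_\eps(t)w$ and use
$\sup_{\lambda>0}\lambda^\theta e^{-t\lambda}\le Ct^{-\theta}$. For each
$\theta\ge0$, we get
\[
\tn{S_\eps(t)w}\le C\,t^{-1/4-\theta}\,\|\Lambda_\eps^{-\theta}w\| .
\]
Taking $\theta=\gamma/2$ gives \eqref{e:sg1}, because
$\lambda^\eps_k\ge(1\wedge\nu)\jk^2$. Taking $\theta=5/8$ gives \eqref{e:sg2},
because
$(\lambda_k^\eps)^{-5/8}\eps^2k^4\le(\eps^2k^4)^{3/8}=\eps^{3/4}|k|^{3/2}$.
\end{proof}

\subsection{Stochastic convolution}

For $z=(t,x)$ and $z'=(s,y)$ in $[0,T]\times[0,2\pi]$, write
$d=|t-s|^{1/2}+|x-y|$. We use Kolmogorov's criterion for this distance (see the
appendix of \cite{DKN07}) in its Gaussian form. \emph{Let
$0<\gamma'<\gamma\le1$, and let $X$ be a centred Gaussian field with
$\E|X(z)|^2\le L^2$ and $\E|X(z)-X(z')|^2\le L^2d^{2\gamma}$ for all $z,z'$.
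Then $X$ has a continuous version, and}
\[
\E\Bigl(\sup_z|X(z)|+\sup_{z\ne z'}\frac{|X(z)-X(z')|}{d^{\gamma'}}\Bigr)
\le C(T,\gamma,\gamma')\,L .
\]

\begin{lemma}\label{l:psi}
The fields $\psi^0$, $\psi^\eps$ and $\dx\psi^\eps$ have jointly continuous
versions, and
\[
\E\sup_{t\le T}\|\psi^0(t)\|_{\CC^\alpha}<\infty,\qquad
\E\sup_{t\le T}\|\psi^\eps(t)-\psi^0(t)\|_{L^\infty}\le C\eps^\beta .
\]
\end{lemma}

\begin{proof}
We use twice that $\sum_k(\jk^{-2}\wedge\ell^2)\le C\ell$ for all $\ell>0$.
For $\eps\in[0,1]$, the components of $\psi^\eps$ are independent, with
\begin{equation}\label{e:cov}
\E\,\psi_i^\eps(z)\psi_i^\eps(z')
=\frac1{2\pi}\sum_k\frac{e^{-\lambda_k^\eps|t-s|}}{\lambda_k^\eps}\cos k(x-y).
\end{equation}
Since $1-e^{-a}\cos b\le2\wedge(a+b^2)$ for $a\ge0$, it follows that
\begin{equation}\label{e:incr}
\E|\psi^\eps(z)-\psi^\eps(z')|^2\le C\sum_k\bigl(\jk^{-2}\wedge d^2\bigr)\le Cd .
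\end{equation}
For $\eps>0$, the corresponding sum for $\dx\psi^\eps$ is at most
$C_\eps\sum_k(\jk^{-2}\wedge k^2d^2)\le C_\eps d^{1/2}$. Kolmogorov's criterion
now gives the continuous versions and the bound on $\psi^0$.

By It\^o's isometry and the inequality $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$,
\begin{align*}
\E|\psi^\eps(z)-\psi^0(z)|^2
&=\frac n\pi\sum_k\int_0^\infty\bigl(e^{-\lambda_k^0s}-e^{-\lambda_k^\eps s}\bigr)^2ds
\le\frac n{2\pi}\sum_k\Bigl(\frac1{\lambda_k^0}-\frac1{\lambda_k^\eps}\Bigr)\\
&=\frac n{2\pi}\sum_k\frac{\eps^2k^4}{\lambda_k^0\lambda_k^\eps}
\le C\sum_k\bigl(\jk^{-2}\wedge\eps^2\bigr)\le C\eps .
\end{align*}
Together with \eqref{e:incr}, this bounds the variance of the increments of
$\psi^\eps-\psi^0$ by $C(\eps\wedge d)\le C\eps^{2\beta}d^{1-2\beta}$. The
criterion therefore applies with $L=C\eps^\beta$.
\end{proof}

\section{Averaging results}\label{s:avg}

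Suppressing the dependence on $\eps$, we set
\[
\eta=\sqrt\eps\,\dx\psi^\eps,\qquad Z=\eta\otimes\eta-A .
\]
The field $Z$ is of order one, but it is nearly centred and decorrelates over
distances of order $\eps$. This makes it small in negative Sobolev norms.

\begin{proposition}\label{p:var}
For every $t$, one has $\E\|Z(t)\|_{-\beta}^2\le C\eps^{2\beta}$ and
$\E\|\eta(t)\|^{10}\le C$.
\end{proposition}

\begin{proof}
We omit $t$. By \eqref{e:cov}, $\E\,\eta_i(x)\eta_j(y)=\delta_{ij}c(x-y)$, where
\[
c(x)=\frac1{2\pi}\sum_kb_ke^{ikx},\qquad
b_k=\frac{\eps k^2}{\lambda_k^\eps}
=\frac{\eps}{\nu+\eps^2k^2}\Bigl(1-\frac1{\lambda_k^\eps}\Bigr).
\]
By monotonicity, the Riemann sum $\sum_k\eps/(\nu+\eps^2k^2)$ is within
$\eps/\nu$ of $\int_\R(\nu+y^2)^{-1}dy=\pi/\sqrt\nu$. We also have
$\sum_k1/\lambda_k^\eps\le C$ and $0\le b_k\le\eps/\nu$. Therefore
\begin{equation}\label{e:c}
\Bigl|c(0)-\frac1{2\sqrt\nu}\Bigr|\le C\eps,\qquad
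\int_\T c(x)^2\,dx=\frac1{2\pi}\sum_kb_k^2\le\frac\eps\nu\,c(0)\le C\eps .
\end{equation}
In particular $\eta(x)$ is Gaussian with bounded variance, so that
$\E\|\eta\|^{10}\le C\int_\T\E|\eta(x)|^{10}dx\le C$.

The formula for fourth moments of Gaussian variables gives
\[
\sum_{i,j}\E\,Z_{ij}(x)Z_{ij}(y)=\Gamma(x-y),\qquad
\Gamma=n(n+1)\,c^2+n\Bigl(c(0)-\frac1{2\sqrt\nu}\Bigr)^2 .
\]
By \eqref{e:c}, the Fourier coefficients of $Z$ thus satisfy
\begin{equation}\label{e:Zk}
\E|Z_k|^2=\int_\T\Gamma(x)e^{-ikx}dx\le C\eps,\qquad
\sum_k\E|Z_k|^2=2\pi\Gamma(0)\le C .
\end{equation}
Using the first bound for $|k|\le1/\eps$ and the second for the other modes, we
obtain
\[
\E\|Z\|_{-\beta}^2\le C\eps\sum_{|k|\le1/\eps}\jk^{-2\beta}+C\eps^{2\beta}
\le C\eps^{2\beta}. \qedhere
\]
\end{proof}

The next lemma, which is standard, lets us multiply $Z$ by a H\"older function.
It is deterministic, so that function may depend on the noise in any way.

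\begin{lemma}\label{l:mult}
If $\chi\in\CC^\alpha$ and $w\in L^2$, then
$\|\chi w\|_{-\beta}\le C\|\chi\|_{\CC^\alpha}\|w\|_{-\beta}$.
\end{lemma}

\begin{proof}
Let $\Delta_y\phi=\phi(\cdot+y)-\phi$. By Parseval's identity,
$\|\phi\|_\beta^2$ is comparable to
$\|\phi\|^2+\int_0^1\|\Delta_y\phi\|^2y^{-1-2\beta}dy$. Since
$\|\Delta_y(\chi\phi)\|\le\|\chi\|_{\CC^\alpha}(\|\Delta_y\phi\|+y^\alpha\|\phi\|)$
and $\alpha>\beta$, we get
$\|\chi\phi\|_\beta\le C\|\chi\|_{\CC^\alpha}\|\phi\|_\beta$. The claim is the
dual of this bound.
\end{proof}

\section{Proof of the main result}\label{s:main}

The precise form of Theorem~\ref{t:main} is the following statement, which is
\cite[Theorem~5.1]{Hai12}. Stopping times refer to the usual augmentation of
the filtration generated by $u_0$ and the past of the noise.

\begin{theorem}\label{t:precise}
Let $u_0$ be a random element of $H^{3/2}$, and let $T,\kappa>0$. There are
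stopping times $\tau_\eps<\tau^*\wedge\tau_\eps^*$, converging in probability
to $T\wedge\tau^*$ as $\eps\to0$, for which
\[
\lim_{\eps\to0}\Prob\Bigl(\sup_{t\le\tau_\eps}\|u_\eps(t)-u(t)\|_{L^\infty}
>\eps^{1/2-\kappa}\Bigr)=0 .
\]
\end{theorem}

We collect the $\eps$-dependent stochastic quantities in two random variables,
\[
\delta_\eps=\sqrt\eps+\sup_{t\le T}\|\psi^\eps(t)-\psi^0(t)\|_{L^\infty}
+\Bigl(\int_0^T\|Z(t)\|_{-\beta}^2\,dt\Bigr)^{1/2},\qquad
N_\eps=\int_0^T\bigl(1+\|\eta(t)\|^2\bigr)^5dt .
\]
Lemma~\ref{l:psi} and Proposition~\ref{p:var} show that
\begin{equation}\label{e:input}
\E\,\delta_\eps\le C\eps^\beta,\qquad\E\,N_\eps\le C .
\end{equation}
For $K>0$, let $\sigma_K=T\wedge\inf\{t<\tau^*:\|u(t)\|_{L^\infty}\ge K\}$,
with $\inf\emptyset=\infty$. Then $\sigma_K<\tau^*$, and
$\sigma_K\uparrow T\wedge\tau^*$ as $K\to\infty$. Finally, set
$\rho=v_\eps-v$. The theorem rests on the following pathwise estimate.

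\begin{proposition}\label{p:stab}
For every $K>0$ there is a finite random variable $M\ge1$, not depending on
$\eps$, with the following property. Let $B_\eps=M\delta_\eps e^{MN_\eps}$.
Almost surely on the event $\{B_\eps<1\}$,
\[
\tau_\eps^*>\sigma_K\qquad\text{and}\qquad
\sup_{t\le\sigma_K}\tn{\rho(t)}\le B_\eps .
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:wp} and~\ref{l:psi}, the quantity
$\sup_{t\le\sigma_K}(\|u(t)\|_{\CC^\alpha}+\|v(t)\|_{3/2})$ is almost surely
finite. Below, $M\ge1$ denotes a deterministic increasing function of this
quantity. It may grow from line to line but never depends on $\eps$.

Put $r(t)=\delta_\eps+\tn{\rho(t)}$, which is continuous in $t$. We first work
on any interval $[0,t_0]$, with $t_0\le\sigma_K$ and $t_0<\tau_\eps^*$, on
which $r\le1$. Let $p=\sqrt\eps\,\dx u_\eps$. Since
$u_\eps-u=\rho+\psi^\eps-\psi^0$ and $p-\eta=\sqrt\eps\,\dx(\rho+v)$, we have
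\begin{equation}\label{e:close}
\|u_\eps-u\|_{L^\infty}\le r\le 1,\qquad\|p-\eta\|\le Mr .
\end{equation}

By \eqref{e:v}, the identity
$\partial_tv=-\Lambda_\eps v+\eps^2\dx^4v+F(u)$ holds in each Fourier mode.
Subtracting it from the equation for $v_\eps$ gives
\begin{equation}\label{e:rho}
\rho(t)=\int_0^tS_\eps(t-s)\bigl(-\eps^2\dx^4v+\bar h(u)Z+R\bigr)(s)\,ds,
\end{equation}
where $R=F_\eps(u_\eps)-F(u)-\bar h(u)Z$. By \eqref{e:Feps},
\[
R=\bigl(F(u_\eps)-F(u)\bigr)+\bigl(\bar h(u_\eps)-\bar h(u)\bigr)Z
+\bar h(u_\eps)(p\otimes p-\eta\otimes\eta)
+\sqrt\eps\,\dx\bigl(g(u_\eps)p\bigr).
\]
The functions $F$ and $\bar h$ are locally Lipschitz. By \eqref{e:close} and
the Cauchy--Schwarz inequality, the first three terms are therefore bounded in
$L^1$ by $Mr$, $Mr(1+\|\eta\|^2)$ and $Mr(1+\|\eta\|)$ respectively. The fourth
is bounded in $H^{-1}$ by $M\sqrt\eps\,\|p\|\le Mr(1+\|\eta\|)$. Thus
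\[
\|R\|_{-1}\le M\bigl(1+\|\eta\|^2\bigr)\,r .
\]
Moreover $\|\bar h(u)\|_{\CC^\alpha}\le M$, so Lemma~\ref{l:mult} gives
$\|\bar h(u)Z\|_{-\beta}\le M\|Z\|_{-\beta}$.

We now apply Lemma~\ref{l:sg} to the three terms of \eqref{e:rho}:
\[
\tn{\rho(t)}\le M\int_0^t\biggl(\frac{\eps^{3/4}}{(t-s)^{7/8}}
+\frac{\|Z(s)\|_{-\beta}}{(t-s)^{1/4+\beta/2}}
+\frac{(1+\|\eta(s)\|^2)\,r(s)}{(t-s)^{3/4}}\biggr)ds .
\]
The first term contributes at most $M\delta_\eps$. So does the second, by the
Cauchy--Schwarz inequality and because $\beta<\frac12$. For the third we use
H\"older's inequality with exponents $\frac54$ and $5$, noting that
$\frac34\cdot\frac54<1$. This leaves
\[
r(t)^5\le M\delta_\eps^5+M\int_0^t\bigl(1+\|\eta(s)\|^2\bigr)^5\,r(s)^5\,ds .
\]
Gronwall's inequality yields $r\le M\delta_\eps e^{MN_\eps}=B_\eps$ on
$[0,t_0]$, and this fixes the value of $M$.

Suppose now that $B_\eps<1$, so that $r(0)=\delta_\eps<1$. Then $r$ cannot
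reach $1$ on $[0,\sigma_K]\cap[0,\tau_\eps^*)$, since at the first such time
$t_0$ we would have $1=r(t_0)\le B_\eps$. Hence $r\le B_\eps$ on all of this
interval. In particular $\|v_\eps\|_1$ is bounded on it, and Lemma~\ref{l:wp}
shows that $\tau_\eps^*>\sigma_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
We may assume $\kappa<\frac12$. Choose $\frac12-\kappa<\beta<\alpha<\frac12$,
let $\ell_\eps=\frac12\eps^{1/2-\kappa}$, and define the stopping time
\[
\tau_\eps=\sigma_{1/\eps}\wedge
\inf\{t<\tau^*\wedge\tau^*_\eps:\tn{\rho(t)}\ge\ell_\eps\}.
\]
If $\tau_\eps^*\le\sigma_{1/\eps}$, then $\tn{\rho(t)}\to\infty$ as
$t\uparrow\tau^*_\eps$. Hence $\tau_\eps<\tau^*\wedge\tau_\eps^*$ in all cases.
Since $\rho(0)=0$,
\[
\sup_{t\le\tau_\eps}\|u_\eps(t)-u(t)\|_{L^\infty}\le\ell_\eps+\delta_\eps,
\]
and $\Prob(\delta_\eps>\ell_\eps)\to0$ by \eqref{e:input}. This is the asserted
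rate.

It remains to identify the limit of $\tau_\eps$. Fix $K$. By \eqref{e:input},
the variables $\eps^{-\beta}B_\eps$ are bounded in probability, so
$\Prob(B_\eps<\ell_\eps)\to1$. On this event, and for $\eps\le1/K$,
Proposition~\ref{p:stab} gives $\sigma_K\le\tau_\eps\le T\wedge\tau^*$. Since
$\sigma_K\uparrow T\wedge\tau^*$ almost surely as $K\to\infty$, it follows that
$\tau_\eps\to T\wedge\tau^*$ in probability.
\end{proof}

\begin{remark}
The same proof covers $u_0\in H^\gamma$ for any $\gamma\in(1,2)$. In that case
$v$ is continuous in $H^\gamma$. Taking $\theta=1-\gamma/4$ in the proof of
Lemma~\ref{l:sg} replaces the right-hand side of \eqref{e:sg2} by
$C\eps^{\gamma/2}t^{(\gamma-5)/4}\|w\|_\gamma$, whose integral over $[0,T]$ is
still at most $C\sqrt\eps\,\|w\|_\gamma$.
\end{remark}

\begin{thebibliography}{HMW14}

\bibitem[BT23]{BT23}
\textsc{D.~Bl\"omker} and \textsc{J.~M. T\"olle}.
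Singular limits for stochastic equations.
\emph{Stoch. Dyn.} \textbf{23} (2023), 2350040. arXiv:2204.09545.

\bibitem[DKN07]{DKN07}
\textsc{R.~C. Dalang}, \textsc{D.~Khoshnevisan} and \textsc{E.~Nualart}.
Hitting probabilities for systems of non-linear stochastic heat equations with
additive noise.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{3} (2007), 231--271.

\bibitem[DPD03]{DPD03}
\textsc{G.~Da~Prato} and \textsc{A.~Debussche}.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.

\bibitem[Hai12]{Hai12}
\textsc{M.~Hairer}.
Singular perturbations to semilinear stochastic heat equations.
\emph{Probab. Theory Related Fields} \textbf{152} (2012), 265--297.
arXiv:1002.3722.

\bibitem[HM12]{HM12}
\textsc{M.~Hairer} and \textsc{J.~Maas}.
A spatial version of the It\^o--Stratonovich correction.
\emph{Ann. Probab.} \textbf{40} (2012), 1675--1714. arXiv:1011.0966.

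\bibitem[HMW14]{HMW14}
\textsc{M.~Hairer}, \textsc{J.~Maas} and \textsc{H.~Weber}.
Approximating rough stochastic PDEs.
\emph{Comm. Pure Appl. Math.} \textbf{67} (2014), 776--870. arXiv:1202.3094.

\end{thebibliography}

\end{document}
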